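\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cdl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the semiorthogonal decomposition of $\mathrm{D}^b(\mathrm{Bun}_2^L)$}
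\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove the theorem of Xu and Yau that the derived category of the stack of rank two bundles with fixed determinant on a curve has a semiorthogonal decomposition with blocks given by symmetric powers of the curve. The proof is an induction along the Hecke correspondence, in which the cohomology of line bundles on $\PP^1$ replaces the Borel--Weil--Bott theory of loop groups.
\end{abstract}

\section{Introduction}

Moduli spaces of stable bundles on a curve provide Fano varieties of arbitrarily large dimension whose derived categories break into pieces with a geometric meaning. Xu and Yau \cite{XY} observed that these pieces are best seen on the stack of all bundles, where they occur with no bound in terms of the genus. We show that on the stack they can also be obtained by elementary means.

Let $\bun_2^L$ be the stack of rank two bundles with determinant $L$ on a smooth projective curve $X$ of genus $g$. Let $\E$ be the universal bundle, and let $\cdl=\det\RG(X,\E)^{-1}$ be the positive generator of the Picard group. The invariant direct image of $\E^{\boxtimes n}$ on $\sym^nX\times\bun_2^L$ is the kernel of a functor $\Phi_n:\D(\sym^nX)\to\D(\bun_2^L)$, which is called $E_n$ in \cite{XY}.

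\begin{thm*}
For every $X$ and $L$ the functors $\Phi_n$ are fully faithful, and there is a semiorthogonal decomposition
\[
\D(\bun_2^L)=\big\langle\,\cA,\ \cdl^{k}\otimes\Phi_n\D(\sym^nX)\,\big\rangle_{0\le k<4,\ n\in\N}.
\]
The pairs $(k,n)$ are ordered lexicographically, and $\cA$ is the right orthogonal of the blocks. The same holds with $k$ running over any set of integers.
\end{thm*}

For $0\le k<4$ this is the main theorem of \cite{XY}. As there, its content is the full faithfulness and semiorthogonality of the blocks. Since the stack is not quasi-compact, generation has to be understood with colimits. Theorem \ref{thm:sod} gives the precise statement, and Remark \ref{rmk:finite} shows that colimits cannot be avoided.

The proof in \cite{XY} rests on Teleman's Borel--Weil--Bott theorem \cite{T98}, extended to twisted bundles. It also uses representations of the current algebra and the Bondal--Orlov criterion. We need none of these. The Hecke correspondence at a point $x\in X$ is a $\PP^1$-bundle over both $\bun_2^L$ and $\bun_2^{L(x)}$. Pushing one complex forward in the two directions gives
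\[
\RHom(\Phi_m\co_{D+x},\Phi_nB)\simeq\RHom(\Phi'_{m-1}\co_D,\Phi'_{n-1}a^*B)[-1].
\]
Here $\co_D$ is the skyscraper sheaf at a divisor $D$, the map $a$ adds $x$ to a divisor, and primes refer to the determinant $L(x)$. The formula holds whether or not $x$ occurs in $D$, so colliding points need no separate treatment. Iterating it gives zero for $m>n$ and the fiber of $B$ for $m=n$. These two outcomes yield semiorthogonality and full faithfulness. The same correspondence separates the powers of $\cdl$. Two standard facts about cohomology on the stack are also used, and we prove them in the appendix.

As in \cite{XY}, a count of weights then gives the result for the moduli space $N$ of stable bundles.

\begin{cor*}
Let $g\ge2$, let $\deg L$ be odd, and put $\theta=\cdl^2$. There is a semiorthogonal decomposition
\[
\D(N)=\big\langle\,\cA'',\ \theta^{l}\otimes\D(\sym^nX)\,\big\rangle_{0\le l<2,\ n<g-l}.
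\]
\end{cor*}

This decomposition, with $\cA''=0$, was conjectured by Narasimhan and by Belmans, Galkin and Mukhopadhyay \cite{BGM}. The embedding of $\D(X)$ is due to Bondal and Orlov \cite{BO} in genus two, to Fonarev and Kuznetsov \cite{FK} for a general curve, and to Narasimhan \cite{Na} in general. Lee and Narasimhan \cite{LN} introduced the kernels used here and embedded $\D(\sym^2X)$ for non-hyperelliptic curves with $g\ge16$. Tevelev and Torres \cite{TT} found the same kernels and obtained all the blocks by wall-crossing for stable pairs. Tevelev \cite{Te} proved that their complement vanishes, which we do not reprove. The loop group method has been extended to higher rank by Lee and Moon \cite{LM} and to general groups by Xu \cite{Xu}.

Several ideas below are borrowed. The use of Hecke correspondences to compute the cohomology of universal bundles goes back to Narasimhan and Ramanan \cite{NR}. The closest predecessors of our argument are \cite{Na,LN}, which use them on the moduli space for $n\le2$. Marian and Negu\c{t} \cite{MN} use length one modifications to decompose derived categories of Quot schemes. Lemma \ref{lem:level} is the reflection argument of Bott and Demazure \cite{De}, whose Hecke form appears in the work of Teleman and Woodward \cite{TW}. They also note the vanishing at negative level, which they deduce from theorems of Kumar and Mathieu. Lemma \ref{lem:push}(b) is a geometric counterpart of the identification of Weyl modules with Demazure modules \cite{CL}. Our contribution is the recursion above and the resulting proof for all $n$.

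\section{The main theorem}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Write $\bun=\bun_2^L$ for the smooth stack of rank two bundles $E$ on $X$ with an isomorphism $\det E\simeq L$. Write $X_n=\sym^nX$, and let $\co_D$ be the skyscraper sheaf at a closed point $D\in X_n$. The category $\D$ consists of complexes with bounded coherent cohomology. Functors are derived, and pullbacks are often left out of the notation.

Let $T$ be an algebraic stack and $F$ a vector bundle on $X\times T$. The quotient map $\pi:X^n\to X_n$ is finite and flat, so $\pi_*F^{\boxtimes n}$ is a vector bundle on $X_n\times T$ with an action of the symmetric group. Denote its invariant and anti-invariant summands by $\sS_nF$ and $\Lambda_nF$, and their restrictions to $\{D\}\times T$ by $\sS_DF$ and $\Lambda_DF$. These constructions commute with base change in $T$. The last two depend only on $F|_{U\times T}$, for any open $U\subset X$ containing $D$. We have
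\begin{equation}\label{eq:dual}
(\sS_DF)^\vee\simeq\Lambda_D(F^\vee).
\end{equation}
Indeed, duality for $\pi$ gives $(\pi_*F^{\boxtimes n})^\vee\otimes\omega_{X_n}\simeq\pi_*((F^\vee)^{\boxtimes n}\otimes\omega_{X^n})$ equivariantly. The equivariant bundle $\omega_{X^n}$ is $\omega_X^{\boxtimes n}$ twisted by the sign character, and $\omega_X$ is trivial near $D$.

Our functors are
\[
\Phi_n(B)=\pr_{\bun*}(B\otimes\sS_n\E),\qquad\text{so that}\qquad\Phi_n\co_D=\sS_D\E .
\]
The following facts are well known (cf.\ \cite{T98,TW}). Appendix \ref{app} gives a direct proof.

\begin{lem}\label{lem:global}
\textup{(a)} If $S$ is a smooth variety and $V$ is a vector bundle on $S\times\bun$, then $\pr_{S*}V$ has coherent cohomology sheaves.

\textup{(b)} $\RG(\bun,\co)=\Bbbk$.
\end{lem}

Part (a) lets us test everything on skyscraper sheaves, as follows. For $c\in\Z$ consider the complex
\[
K^c_{m,n}=\omega_{X_m}[m]\otimes\pr_{X_m\times X_n*}\big(\cdl^{-c}\otimes(\sS_m\E)^\vee\otimes\sS_n\E\big).
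\]
For $B\in\D(X_n)$ put $K^c_{m,n}(B)=\pr_{X_m*}(K^c_{m,n}\otimes B)$. Both complexes have coherent cohomology. Serre duality along $X_m$ and the projection formula give, for $A\in\D(X_m)$,
\begin{align}
\RHom(\cdl^c\otimes\Phi_mA,\Phi_nB)&\simeq\RHom(A,K^c_{m,n}(B)),\label{eq:adj}\\
K^c_{m,n}|_{(D,D')}&\simeq\RG\big(\bun,\cdl^{-c}\otimes(\sS_D\E)^\vee\otimes\sS_{D'}\E\big)[m].\label{eq:fiber}
\end{align}
The projection formula is applied only to perfect complexes, so it needs no quasi-compactness.

On a smooth variety, a possibly unbounded complex $C$ with coherent cohomology is zero if its derived fibers at all closed points $s$ vanish, or equivalently if all $\RHom(\co_s,C)$ vanish. This is Nakayama's lemma. The fiber is the iterated cone of the local coordinates acting on the stalk, and a local coordinate cannot act invertibly on a nonzero finitely generated module over the local ring.

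Now fix $x\in X$. Let $i:T\to X\times T$ be the embedding at $x$, and let $a:X_{n-1}\to X_n$ be the embedding $D\mapsto D+x$. The proof rests on the following piece of linear algebra.

\begin{lem}\label{lem:seq}
Let $0\to F'\to F\to i_*Q\to0$ be exact, where $F'$ and $F$ are vector bundles on $X\times T$ and $Q$ is a line bundle on $T$. For $n\ge1$ there are exact sequences on $X_n\times T$
\begin{gather}
0\to\sS_nF'\to\sS_nF\to a_*\sS_{n-1}F\otimes Q\to0,\label{eq:S}\\
0\to\Lambda_nF'\to\Lambda_nF\to a_*\Lambda_{n-1}F'\otimes Q\to0.\label{eq:L}
\end{gather}
\end{lem}

\begin{proof}
Applying $F\to i_*Q$ to the last factor defines a map of $\co$-modules $\pi_*F^{\boxtimes n}\to a_*\pi_*F^{\boxtimes(n-1)}\otimes Q$. We compute its kernel and image on the two summands locally. Let $T=\mathrm{Spec}\,R$ with $Q$ trivial, and let $U\subset X$ be an affine open set containing $x$. The affine sets $\sym^nU$ cover $X_n$.

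Let $W$ and $W'$ be the $R$-modules of sections of $F$ and $F'$ on $U\times T$. Then $W=W'\oplus Re$, where $e$ lifts a generator of $Q$. The sections of $\sS_nF$ and $\Lambda_nF$ on $\sym^nU\times T$ are
\[
\sym_R^nW=\bigoplus_j\sym_R^{n-j}W'\cdot e^j,\qquad
{\textstyle\bigwedge_R^n}W={\textstyle\bigwedge_R^n}W'\oplus\big({\textstyle\bigwedge_R^{n-1}}W'\wedge e\big).
\]
On both modules our map is $\partial/\partial e$, up to a nonzero constant. Its kernels are $\sym_R^nW'$ and $\bigwedge_R^nW'$, and its images are $\sym_R^{n-1}W$ and $\bigwedge_R^{n-1}W'$.
\end{proof}

Put $\bun'=\bun_2^{L(x)}$, and mark the objects attached to it with a prime. The Hecke correspondence
\[
\bun\xleftarrow{\ p\ }\cH\xrightarrow{\ q\ }\bun'
\]
classifies inclusions $E\subset E'$ with quotient of length one at $x$. Fix a nonzero tangent vector at $x$. On $X\times\cH$ we then have mutually dual exact sequences
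\begin{equation}\label{eq:hecke}
0\to\E\to\E'\to i_*Q\to0,\qquad 0\to\E'^\vee\to\E^\vee\to i_*Q^{-1}\to0 .
\end{equation}
The first identifies $q$ with the $\PP^1$-bundle of rank one quotients of $\E'_x$, with $\co(1)=Q$. The second identifies $p$ with the $\PP^1$-bundle of rank one quotients of $\E_x^\vee$, with $\co(1)=Q^{-1}$. The determinants of $\E_x$ and $\E'_x$ are trivial. Hence $p_*\co=\co$, $q_*\co=\co$, and
\begin{equation}\label{eq:P1}
p_*Q=0,\qquad q_*Q^{-1}=0,\qquad q_*Q^{-c}\simeq(\sym^{c-2}\E'_x)^\vee[-1]\quad(c\ge2).
\end{equation}

\begin{lem}\label{lem:push}
\textup{(a)} Naturally in $B\in\D(X_n)$,
\[
q_*(Q^{-1}\otimes p^*\Phi_nB)\simeq\Phi'_{n-1}(a^*B)[-1],
\]
where the right side means zero if $n=0$.

\textup{(b)} For every effective divisor $D$,
\[
p_*\big(Q^{-1}\otimes(\sS_D\E')^\vee\big)\simeq(\sS_{D+x}\E)^\vee .
\]
\end{lem}

\begin{proof}
(a) The case $n=0$ is $q_*Q^{-1}=0$. For $n\ge1$, the sequence \eqref{eq:S} for $\E\subset\E'$ gives a functorial triangle
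\[
p^*\Phi_nB\to q^*\Phi'_nB\to Q\otimes q^*\Phi'_{n-1}(a^*B).
\]
Tensor with $Q^{-1}$ and apply $q_*$. The middle term vanishes by \eqref{eq:P1}.

(b) Put $F=\E^\vee$, $F'=\E'^\vee$ and $m=\deg D+1$. The inclusions $F(-x)\subset F'\subset F$ have successive quotients $i_*Q$ and $i_*Q^{-1}$. The divisor $a(X_{m-1})\subset X_m$ pulls back to the sum of the divisors $\{x_j=x\}$ in $X^m$, so
\[
\Lambda_mF/\Lambda_m(F(-x))=a_*a^*\Lambda_mF .
\]
Applying \eqref{eq:L} to the two inclusions therefore gives an exact sequence of vector bundles on $X_{m-1}\times\cH$. Its restriction to $\{D\}\times\cH$ is
\[
0\to\Lambda_D(F(-x))\otimes Q\to\Lambda_{D+x}F\to\Lambda_DF'\otimes Q^{-1}\to0 .
\]
Apply $p_*$. Since $F$ is pulled back from $\bun$, the first term vanishes by \eqref{eq:P1}. Now use \eqref{eq:dual}.
\end{proof}

\begin{thm}\label{thm:key}
Let $D\in X_m$. Naturally in $B\in\D(X_n)$,
\[
\RHom(\Phi_m\co_D,\Phi_nB)\simeq
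\begin{cases}
0&\text{if }m>n,\\
\RHom(\co_D,B)&\text{if }m=n.
\end{cases}
\]
\end{thm}

\begin{proof}
If $m>0$, choose a point $x$ of $D$. Parts (b) and (a) of Lemma \ref{lem:push} give in turn
\begin{align*}
\RHom(\Phi_m\co_D,\Phi_nB)
&\simeq\RG\big(\cH,(\sS_{D-x}\E')^\vee\otimes Q^{-1}\otimes p^*\Phi_nB\big)\\
&\simeq\RHom(\Phi'_{m-1}\co_{D-x},\Phi'_{n-1}a^*B)[-1].
\end{align*}
This holds for every $L$, so we may iterate. If $m>n$, step $n+1$ gives zero. If $m=n$, the maps $a$ compose to the inclusion of the point $D$, and after $n$ steps we reach $\RG(\bun_2^{L(D)},\co)\otimes B|_D[-n]$. By Lemma \ref{lem:global}(b) this is $B|_D[-n]\simeq\RHom(\co_D,B)$.
\end{proof}

It remains to compare different powers of $\cdl$. Call a vector bundle on $\bun$ \emph{local} if it is a finite tensor product of bundles of the form $\sS_D\E$ or $\sym^j\E_y$, with $y\in X$, and their duals.

\begin{lem}\label{lem:level}
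If $V$ is local and $c>0$, then $\RG(\bun,\cdl^{-c}\otimes V)=0$.
\end{lem}

\begin{proof}
Choose $x$ different from the finitely many points involved in $V$. Since $\E=\E'$ away from $x$, we have $p^*V\simeq q^*V'$ with $V'$ local. Taking determinants of cohomology in \eqref{eq:hecke} gives $p^*\cdl\simeq q^*\cdl'\otimes Q$. Hence
\[
\RG(\bun,\cdl^{-c}\otimes V)\simeq\RG(\bun',\cdl'^{-c}\otimes V'\otimes q_*Q^{-c}).
\]
By \eqref{eq:P1} this is zero for $c=1$. For $c\ge2$ it gives
\[
H^j(\bun,\cdl^{-c}\otimes V)\simeq H^{j-1}(\bun',\cdl'^{-c}\otimes V''),
\]
where $V''=V'\otimes(\sym^{c-2}\E'_x)^\vee$ is again local. After $j+1$ such steps we reach $H^{-1}$ of a vector bundle, which is zero.
\end{proof}

Semiorthogonality now follows at once.

\begin{thm}\label{thm:orth}
If $k>k'$, or if $k=k'$ and $m>n$, then for all $A\in\D(X_m)$ and $B\in\D(X_n)$
\[
\RHom(\cdl^k\otimes\Phi_mA,\cdl^{k'}\otimes\Phi_nB)=0 .
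\]
\end{thm}

\begin{proof}
Put $c=k-k'$. By \eqref{eq:adj} we must show that $K^c_{m,n}(B)=0$. If $c>0$, all fibers of $K^c_{m,n}$ vanish by \eqref{eq:fiber} and Lemma \ref{lem:level}. If $c=0$ and $m>n$, then $\RHom(\co_D,K^0_{m,n}(B))=0$ for all $D$ by Theorem \ref{thm:key}. In both cases Nakayama's lemma finishes the proof.
\end{proof}

\begin{thm}\label{thm:ff}
Each $\Phi_n$ is fully faithful.
\end{thm}

\begin{proof}
Fix $D\in X_n$, and compose the map induced by $\Phi_n$ with the isomorphism of Theorem \ref{thm:key}:
\[
\Hom(\co_D,B)\to\Hom(\Phi_n\co_D,\Phi_nB)\simeq\Hom(\co_D,B).
\]
The composite is natural in $B$. By Yoneda's lemma it is multiplication by an element of $\Hom(\co_D,\co_D)=\Bbbk$. This scalar is nonzero, because $\Phi_n$ takes the identity of $\co_D$ to the identity of the nonzero bundle $\sS_D\E$. So the first arrow is bijective for all $D$ and $B$.

Let $\eta:B\to K^0_{n,n}(B)$ correspond to the identity of $\Phi_nB$ under \eqref{eq:adj}. The map $\RHom(A,B)\to\RHom(\Phi_nA,\Phi_nB)$ is then composition with $\eta$. We have shown that it is an isomorphism for every $A=\co_D$. By Nakayama's lemma the cone of $\eta$ is zero, so it is an isomorphism for every $A$.
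\end{proof}

We can now state the main theorem precisely. Put $\cC_{k,n}=\cdl^k\otimes\Phi_n\D(X_n)$. Ind-completions are taken with respect to the standard dg enhancement.

\begin{thm}\label{thm:sod}
Let $I=\{0,1,2,3\}$, or any other subset of $\Z$. Let $\cC\subset\D(\bun)$ be the triangulated subcategory generated by the $\cC_{k,n}$ with $(k,n)\in I\times\N$, and let $\cA$ be its right orthogonal. Then $\cC_{k,n}\simeq\D(\sym^nX)$, and there are semiorthogonal decompositions
\[
\cC=\langle\cC_{k,n}\rangle_{(k,n)\in I\times\N},\qquad
\Ind\,\D(\bun)=\langle\widehat\cA,\ \Ind\,\cC\rangle,
\]
where the order is lexicographic and $\widehat\cA\cap\D(\bun)=\cA$.
\end{thm}

\begin{proof}
The equivalences and the first decomposition are Theorems \ref{thm:ff} and \ref{thm:orth}. The functor $\Ind\,\cC\to\Ind\,\D(\bun)$ is fully faithful and preserves colimits, so it has a right adjoint. This gives the second decomposition, with $\widehat\cA$ the right orthogonal of the blocks in $\Ind\,\D(\bun)$.
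\end{proof}

\begin{rmk}\label{rmk:finite}
One cannot ask that every object of $\D(\bun)$ be a finite extension of objects of $\cA$ and of the blocks. Let $Z_j$ be the reduced closed substack of bundles having a line subbundle of degree at least $j$. Each $Z_j$ is nonempty, and a quasi-compact open substack meets only finitely many $Z_j$ with $j\ge0$. So $G=\bigoplus_{j\ge0}\co_{Z_j}$ is coherent, and $H^0(\bun,G)$ is infinite dimensional. Now take $I=\{0,1,2,3\}$. The groups $H^j(\bun,-)$ vanish on $\cA$, and they are finite dimensional on $\cC$ by Lemma \ref{lem:global}(a). Hence $G$ is not such an extension.
\end{rmk}

\begin{rmk}
For $I=\{0,1,2,3\}$ it was conjectured in \cite{XY} that $\cA=0$. For the category $\D(\bun)$ as defined here this fails, since $\cdl^{-1}\in\cA$ by Theorem \ref{thm:orth}. A completeness result for the stack is stated in \cite{Xu}. We do not use it, and we have not compared its setting with ours.
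\end{rmk}

We turn to the stable locus $\bun^s$, where we follow the route of \cite{XY}. Assume that $g\ge2$ and that $\deg L$ is odd. Then $\bun^s$ is a $\mu_2$-gerbe over the smooth projective variety $N$. The bundle $\theta=\cdl^2$ descends to the ample generator of $\mathrm{Pic}\,N$, and $\omega_N=\theta^{-2}$ \cite{Ra}.

The complement of $\bun^s$ is the union of the smooth Harder--Narasimhan strata $\Sigma_\delta$, for odd $\delta>0$. The stratum $\Sigma_\delta$ classifies extensions
\[
0\to M\to E\to L\otimes M^{-1}\to0,\qquad 2\deg M-\deg L=\delta .
\]
By the \emph{weights} of a vector bundle along $\Sigma_\delta$ we mean those of $\mathrm{diag}(t,t^{-1})$ on its fibers at the split extensions. The normal bundle $\nu$ of $\Sigma_\delta$ has fiber $H^1(X,L\otimes M^{-2})$, so it has rank $\delta+g-1$ and weight $-2$. We use the following case of Teleman's quantization theorem (\cite{T00}, \cite[\S1]{TW}; see also \cite[Theorem 3.29]{HL}), and recall its proof.

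\begin{lem}\label{lem:quant}
If a vector bundle $V$ on $\bun$ has weights less than $2(\delta+g-1)$ along every $\Sigma_\delta$, then $\RG(\bun,V)\to\RG(\bun^s,V)$ is an isomorphism.
\end{lem}

\begin{proof}
The codimensions of the strata tend to infinity, so only finitely many strata affect a given cohomological degree. It therefore suffices to show that the local cohomology of $V$ along each $\Sigma_\delta$ vanishes. Filtering by the order of the pole, we need $\RG(\Sigma_\delta,V_j)=0$ for the bundles $V_j=V\otimes\det\nu\otimes\sym^j\nu$, $j\ge0$. These have negative weights.

Locally over the Picard variety, $\Sigma_\delta=[C^1/(C^0\rtimes\mathbb{G}_m)]$, where $C^0\to C^1$ is a complex of vector bundles of weight $2$ computing $\RG(X,M^2\otimes L^{-1})$. Functions on $C^0$ and $C^1$ have nonpositive weights. So the complex of $C^0$-cochains with values in $\Gamma(C^1,V_j)$ has no $\mathbb{G}_m$-invariants.
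\end{proof}

\begin{thm}\label{thm:stable}
Restriction to $\bun^s$ is fully faithful on the blocks $\cC_{k,n}$ with $0\le k<4$ and $n<g-\lfloor k/2\rfloor$. It gives a semiorthogonal decomposition
\[
\D(\bun^s)=\big\langle\,\cA',\ \cC_{k,n}|_{\bun^s}\,\big\rangle_{0\le k<4,\ n<g-\lfloor k/2\rfloor}.
\]
\end{thm}

\begin{proof}
Take $(k,m)$ and $(k',n)$ in this range with $c=k-k'\ge0$. We claim that $K^c_{m,n}$ is unchanged when $\bun$ is replaced by $\bun^s$. By \eqref{eq:fiber} and Nakayama's lemma, it suffices to show that restriction preserves the cohomology of
\[
V=\cdl^{-c}\otimes(\sS_D\E)^\vee\otimes\sS_{D'}\E,\qquad D\in X_m,\ D'\in X_n .
\]
Along $\Sigma_\delta$ the weight of $\cdl$ is $\chi(L\otimes M^{-1})-\chi(M)=-\delta$, so the weights of $V$ are at most $c\delta+m+n$. For $c\le2$, Lemma \ref{lem:quant} therefore applies as soon as $m+n<2g-c$. This inequality holds, since $m,n\le g-1$, and $m\le g-2$ when $c=2$.

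For $c=3$, Serre duality identifies the cohomology of $V$ on $\bun^s$ with the dual of that of $\cdl^{-1}\otimes\sS_D\E\otimes(\sS_{D'}\E)^\vee$. The latter vanishes by the estimate for $c=1$ and Lemma \ref{lem:level}. So $V$ has no cohomology on either stack, and the claim is proved.

By \eqref{eq:adj}, Theorems \ref{thm:orth} and \ref{thm:ff} thus hold on $\bun^s$ in the given range. There are finitely many blocks, and their embeddings have adjoints because $\bun^s$ is a smooth proper Deligne--Mumford stack. So the decomposition holds in the usual finite sense.
\end{proof}

\begin{proof}[Proof of the Corollary]
The category $\D(N)$ is the direct summand of $\D(\bun^s)$ on which $-1\in\mu_2$ acts trivially. Since $\chi(E)$ is odd, $-1$ acts on $\cC_{k,n}$ by $(-1)^{k+n}$. For each $l\in\{0,1\}$ and $n<g-l$, exactly one of $\cC_{2l,n}$ and $\cC_{2l+1,n}$ therefore restricts into $\D(N)$. These are the required blocks, in the order of Theorem \ref{thm:stable}. The embedding of $\D(\sym^nX)$ is $\Phi_n$ for even $n$ and $\cdl\otimes\Phi_n$ for odd $n$.
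\end{proof}

\section{Generalization to higher rank}

The argument on the stack uses no representation theory of $\mathrm{SL}_2$, and it extends to any rank $r\ge2$. Define $\cdl$ and $\Phi_n$ on $\bun_r^L$ by the same formulas.

\begin{thm}
Theorems \ref{thm:orth}, \ref{thm:ff} and \ref{thm:sod} hold for $\bun_r^L$.
\end{thm}

\begin{proof}
Lemma \ref{lem:global} is proved below in every rank, and Lemma \ref{lem:seq} does not involve the rank. The maps $p$ and $q$ are now $\PP^{r-1}$-bundles, and $q_*Q^{-1}=0$ still holds. Only two steps change.

In Lemma \ref{lem:push}(b) we need $p_*$ to annihilate $\Lambda_mF'/\Lambda_m(F(-x))$. Now $F'/F(-x)=i_*\Omega_p(1)$. For an affine open $U\ni x$, let $W''\subset W'$ be the direct images of $F(-x)\subset F'$ under $U\times\cH\to\cH$. The direct image of our quotient under $\sym^mU\times\cH\to\cH$ is $\bigwedge^mW'/\bigwedge^mW''$. It has a filtration with graded pieces $\bigwedge^{m-j}W''\otimes\Omega^j_p(j)$ for $j\ge1$. These are annihilated by $p_*$, because $W''$ is pulled back from $\bun_r^L$ and $\Omega^j(j)$ has no cohomology on $\PP^{r-1}$.

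In Lemma \ref{lem:level}, the complex $q_*Q^{-c}$ is zero for $0<c<r$ and is $(\sym^{c-r}\E'_x)^\vee[1-r]$ for $c\ge r$. Each step thus lowers the cohomological degree by $r-1>0$, and the proof ends as before.
\end{proof}

For $r>2$ these are only some of the blocks predicted in \cite{XY}, which are products of $r-1$ symmetric powers. We do not treat the others here, and refer to \cite{Xu} for general groups.

\appendix
\section{Cohomology on the stack of bundles}\label{app}

We prove Lemma \ref{lem:global} for $\bun=\bun_r^L$ by comparing the stack with a projective variety of matrix divisors, in the manner of Bifet, Ghione and Letizia \cite{BGL}. Fix $j\ge0$ and put $s=j+2$. Removing a closed substack of codimension at least $s$ from a smooth stack does not change $H^j$ of a vector bundle.

The Harder--Narasimhan strata are quasi-compact, and only finitely many have codimension less than $s$. So there is a quasi-compact open substack $\mathcal{U}\subset\bun$ whose complement has codimension at least $s$. Choose distinct points $x_1,\dots,x_s\in X$. Tensoring with a line bundle $M$ identifies $\bun_r^L$ with $\bun_r^{L\otimes M^r}$. Taking $M$ general of large degree, we may assume that $L$ is a general line bundle of degree $d>2g$, and that
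\[
H^1\big(X,E(-x_1-\dots-x_s)\big)=0\qquad\text{for all }E\in\mathcal{U}.
\]

Let $\mathcal{Y}$ be the stack of bundles $E\in\bun$ with a generically invertible map $\varphi:\co^r\to E$, given up to a scalar. Its restriction $\mathcal{Y}_{\mathcal{U}}$ to $\mathcal{U}$ is open in the projective bundle $P\to\mathcal{U}$ of lines in $\Hom(\co^r,E)$. On the complement, $\det\varphi$ vanishes at $x_1,\dots,x_s$. The evaluation map $\Hom(\co^r,E)\to\bigoplus_i\Hom(\Bbbk^r,E_{x_i})$ is surjective, so this complement has codimension at least $s$. For a smooth affine variety $S$ and a vector bundle $V$ on $S\times\bun$, pullback therefore gives
\[
H^j(S\times\bun,V)\simeq H^j(S\times\mathcal{U},V)\simeq H^j(S\times P,V)\simeq H^j(S\times\mathcal{Y}_{\mathcal{U}},V).
\]
The composite factors through $H^j(S\times\mathcal{Y},V)$, compatibly with restriction in $S$. Hence, for every smooth $S$,
\begin{equation}\label{eq:summand}
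R^j\pr_{S*}V\quad\text{is a direct summand of}\quad R^j\pr_{S*}(V|_{S\times\mathcal{Y}}).
\end{equation}

Let $\mathrm{Quot}$ be the projective scheme of subsheaves $G\subset\co^r$ of colength $d$. It is smooth, because $\mathrm{Ext}^1(G,\co^r/G)=0$. It is irreducible, because each $G$ is reached by $d$ successive modifications of length one, and such chains form an irreducible variety. Let $Y$ be the fiber over $L$ of the map $\mathrm{Quot}\to\mathrm{Pic}^dX$, $G\mapsto\det G^\vee$. Sending $(E,\varphi)$ to $E^\vee\subset\co^r$ makes $\mathcal{Y}$ a $\mu_r$-gerbe over $Y$. Since $Y$ is projective, \eqref{eq:summand} proves part (a).

Consider the dense open subset of $\mathrm{Quot}$ where the first summand of $\co^r$ surjects onto $\co^r/G$. A point of it is a divisor $D\in X_d$ together with $r-1$ sections of $\co_X/\co_X(-D)$, so it is a vector bundle over $X_d$. Since $L$ is general, $Y$ is smooth and meets this open set in a dense subset of $Y$. That subset is a vector bundle over the projective space $|L|$. Thus $Y$ is a smooth projective rational variety, and
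\[
\RG(\mathcal{Y},\co)=\RG(Y,\co)=\Bbbk .
\]
Now \eqref{eq:summand}, with $S$ a point and $V=\co$, proves part (b).\qed

\end{document}
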